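# Minimization and Canonization of Limit-Average Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit-average (mean-payoff) automaton maps an infinite word to the long-run average of the weights along its run. Deterministic limit-average automata can be compared in polynomial time, but the complexity of minimizing them has been open. Equivalent states cannot always be merged, and the best known algorithm guarantees minimality only among automata that are structurally similar to its input. We give a polynomial-time minimization algorithm with no such restriction. It shifts the weights so that all states of a component have the same mean outgoing weight, and only then merges states. The result is minimal even among history-deterministic automata, and it yields a canonical form. For deterministic automata that also carry a co-Büchi condition, the algorithm returns a minimal history-deterministic automaton. Minimization remains polynomial when the weights must be integers, and becomes NP-complete when they must be placed on states.

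## 1 Introduction

To minimize an automaton is to find an equivalent one with the fewest states. For deterministic automata on finite words it suffices to merge equivalent states, which takes polynomial time and gives a unique result [Hop71]. On infinite words, a similar method works for weak automata [Löd01]. For deterministic Büchi and co-Büchi automata, however, the problem is NP-complete, whether acceptance is placed on states [Sch10] or on transitions [AE25].

Relaxing determinism can restore tractability. An automaton is *history-deterministic* (HD) if its choices can be made online, with no knowledge of the rest of the input [HP06]. HD co-Büchi automata can be exponentially smaller than deterministic ones [KS15]. With acceptance on transitions, they can be minimized and canonized in polynomial time [AK22]. This line of work has since produced a description by congruences [LW25] and a canonical model for all ω-regular languages [CLW26].

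Specifications of performance or resource consumption call for numbers rather than truth values. On finite words, deterministic automata that sum their weights are minimized by pushing the weights toward the initial state and then merging states [Moh97]. On infinite words, a central model is the *limit-average automaton* [CDH10], which serves as a specification in quantitative synthesis [BCHJ09]. Inclusion between such automata is undecidable in general [DDG+10] and polynomial in the deterministic case [CDH10].

Two phenomena make minimization difficult. First, a state may be needed although it has no effect on the value of any continuation. In the natural automaton for the frequency of the factor $ab$, all states compute the same function, yet a single state cannot compute it. Second, the function does not determine when a weight is paid. An automaton may postpone payments, make them in advance, or alternate between $0$ and $1$ instead of always paying $1/2$. Each schedule has its own cost in states.

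The closest earlier work is by Michaliszyn and Otop [MO21]. They define an equivalence on words whose classes form an equivalent automaton. It depends on the structure of the given automaton as well as on its function, and their algorithm returns an automaton that is minimal among the equivalent automata that are *structurally similar* to the input. They have also shown that approximate minimization, with respect to expected error, is NP-complete [MO19]. To the best of our knowledge, the complexity of exact minimization and the existence of a canonical minimal automaton have remained open.

We show that deterministic limit-average automata can be minimized in polynomial time (Theorem 3.10). No HD automaton is smaller than the result, even though HD limit-average automata need not contain an equivalent deterministic automaton [BL21]. We work throughout with automata that may also have a co-Büchi condition. For these, finding a minimal deterministic automaton is NP-hard already when all weights are zero [AE25], and we find a minimal HD automaton in polynomial time (Theorem 3.8).

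For the Boolean structure we use the safe components, the domination order, and the frontier construction of Abu Radi and Kupferman [AK22]. The weights are handled by *balancing*: we change them by a potential, so that a random letter has the same expected weight at all states of a component. The potential is the bias vector of average-reward Markov chains [Put94], and similar normalizations are used to compare reward functions on a fixed state space [SFM+24]. We prove that balancing also exposes every possible saving in states. For this, we find inside an arbitrary equivalent HD automaton a copy of each component of our automaton, and show that no state can play two roles in these copies.

We then turn to canonicity. All minimal deterministic automata for a function have the same strongly connected components, up to potentials, and one of these automata can be selected in a way that depends only on the function (Theorems 4.1 and 4.3). Finally, we consider two restrictions on the weights. With integer weights, more states may be needed, and the optimum can still be computed in polynomial time (Theorem 4.4). With weights on states, the problem is NP-complete (Theorem 4.5).

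## 2 Preliminaries

A *limit-average co-Büchi automaton* (LCA) is a tuple $\mathcal A=\langle\Sigma,Q,q_0,\Delta,\gamma,\alpha\rangle$. Here $\Sigma$ is a finite ordered alphabet, $Q$ is a finite set of states, $q_0\in Q$ is initial, and $\Delta\subseteq Q\times\Sigma\times Q$ contains at least one transition for each state and letter. The weights are given by $\gamma:\Delta\to\mathbb Q$ and are written in binary, and $\alpha\subseteq\Delta$. The size $|\mathcal A|$ is $|Q|$. If $\alpha=\emptyset$, then $\mathcal A$ is a *limit-average automaton* (LA). We write DLCA and DLA for the deterministic versions, and denote their transition function by $\delta$.

A run that takes transitions of $\alpha$ infinitely often has value $-\infty$. Any other run has value $\liminf_j S_j/j$, where $S_j$ is the sum of its first $j$ weights. We use three facts about runs with a finite value.

- The value does not depend on any finite prefix.
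- A run that repeats a cycle has the mean weight of the cycle.
- If two runs satisfy $S_j\le S'_j-cj+O(1)$, with $c\ge0$, then the value of the first is at most the value of the second minus $c$.

These facts also hold for $\limsup$, and hence so do all our results.

Let $\mathcal A^q(w)$ be the supremum of the values of the runs from $q$ on $w\in\Sigma^\omega$. The function of $\mathcal A$ is $\mathcal A^{q_0}$, and automata with the same function are *equivalent*. For states $q$ and $s$, possibly of different automata, we write $q\sim s$ if they have the same function. The *residual* of a function $f$ by $u\in\Sigma^*$ is the function $f/u:w\mapsto f(uw)$.

An automaton $\mathcal N$ with function $f$ is *history-deterministic* [BL21] if it has a *strategy* $g:\Sigma^*\to Q$ such that, for every $w\in\Sigma^\omega$, the states that $g$ assigns to the prefixes of $w$ form a run from $q_0$ of value $f(w)$. Deterministic automata are HD. An HD automaton is *minimal* if no equivalent HD-LCA is smaller.

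**Proposition 2.1.** *If $g$ is a strategy of an HD automaton $\mathcal N$ with function $f$, then $\mathcal N^{g(u)}=f/u$ for all $u\in\Sigma^*$.*

*Proof.* A run from $g(u)$ on $w$ can be preceded by the run of $g$ on $u$, so its value is at most $f(uw)$. A suffix of the run of $g$ on $uw$ attains this bound. ∎

A strongly connected component (SCC) of a graph is *ergodic* if no edge leaves it. Cycles need not be simple. The next lemma is standard.

**Lemma 2.2.** *Consider a finite directed graph with edge weights $d$ and no cycle of positive weight. There is a potential $\varphi$ on the vertices such that $d(e)\le\varphi(v)-\varphi(v')$ for every edge $e$ from $v$ to $v'$. Equality holds for every edge that lies on a cycle of weight zero.*

*Proof.* Let $\varphi(v)$ be the largest weight of a possibly empty path from $v$. The *slacks* $\varphi(v)-\varphi(v')-d(e)$ are then nonnegative, and along a cycle of weight zero they sum to zero. ∎

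We adopt the following terminology from [KS15, AK22]. Transitions outside $\alpha$ are *safe*, and so are runs that use only such transitions. The SCCs of the graph of safe transitions are the *safe components*. An automaton is *normal* if no safe transition joins two safe components. It is *safe deterministic* if each state has at most one safe transition on each letter.

In a normal, safe deterministic automaton, let $L(q)$ be the set of finite words that have a safe run from $q$, and let $\Sigma(q)=L(q)\cap\Sigma$. For $x\in L(q)$, this run ends in the state $q\cdot x$ and has total weight $W(q,x)$. A safe component is *trivial* if it is a single state with no safe transition. In any other component, $\Sigma(q)\ne\emptyset$ for every state $q$.

We call an HD automaton $\mathcal A$ with function $f$ *nice* if the following hold.

- **(N1)** The function of every state is a residual of $f$.
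- **(N2)** Every transition $\langle q,a,q'\rangle$ satisfies $\mathcal A^{q'}=\mathcal A^q/a$.
- **(N3)** $\mathcal A$ is normal and safe deterministic.
- **(N4)** Every safe run from a state $q$ on an infinite word $w$ has value $\mathcal A^q(w)$.

We use three relations on the states of nice automata.

- $q\precsim s$ if $q\sim s$ and $L(q)\subseteq L(s)$.
- $q\equiv s$ if $q\sim s$ and $L(q)=L(s)$.
- $q\approx s$ if $q\equiv s$ and $W(q,x)=W(s,x)$ for all $x\in L(q)$.

By (N2) and (N3), each of them passes from $q$ and $s$ to $q\cdot x$ and $s\cdot x$, for every $x\in L(q)$.

**Proposition 2.3.** *A DLCA can be made nice in polynomial time, without changing its function or adding states. The relations $\sim$, $\precsim$, and $\approx$ on its states can then be computed in polynomial time.*

*Proof.* Delete the unreachable states, and move to $\alpha$ the safe transitions that join different safe components. A run with a finite value takes these transitions finitely often, so no value changes. Properties (N1)–(N4) are now immediate.

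Consider the product of the automaton with itself, and give each edge the difference of its two weights. We claim that $q\sim s$ iff every cycle reachable from $(q,s)$ either uses $\alpha$ in both coordinates, or uses it in neither and has weight zero.

A cycle that violates the condition gives an ultimately periodic word on which $q$ and $s$ differ. Conversely, assume the condition and consider the edges taken infinitely often on some word. They form a strongly connected graph, so they use $\alpha$ in both coordinates or in neither. In the first case, both values are $-\infty$. In the second, Lemma 2.2 shows that the partial sums of the two runs stay within a bounded distance.

The condition can be tested by SCC decomposition and detection of positive and negative cycles. For $\precsim$ and $\approx$, we additionally explore the pairs $(q\cdot x,s\cdot x)$ and compare their safe letters and weights. ∎

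## 3 Minimizing Limit-Average Automata

### 3.1 A sufficient condition for minimality

We define three properties of a nice automaton, the first of which comes from [AK22].

- It is *centralized* if $q\precsim s$ implies that $q$ and $s$ lie in the same safe component.
- It is *reduced* if $q\approx s$ implies $q=s$.
- It is *balanced* if for every nontrivial safe component $T$ there is a number $\lambda_T$ such that
$$\frac1{|\Sigma(q)|}\sum_{a\in\Sigma(q)}W(q,a)=\lambda_T\qquad\text{for all }q\in T.$$

A nice automaton with all three properties is *standard*. We prove that standard automata are minimal. Balance cannot be omitted: over one letter, a cycle of two states with weights $0$ and $1$ is centralized and reduced, but a single loop of weight $1/2$ is equivalent to it.

For the rest of this subsection, fix a standard automaton $\mathcal B$ with function $f$. We first show that balance rules out counters like the one in this example.

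**Lemma 3.1.** *If $q\equiv s$ in $\mathcal B$, then $q\cdot x=s\cdot x$ for some $x\in L(q)$.*

*Proof.* The two states lie in one safe component $T$. If $T$ is trivial, then $q=s$. Otherwise, consider the graph on the pairs $(q\cdot x,s\cdot x)$, for $x\in L(q)$. Each such pair $(p,p')$ satisfies $p\equiv p'$. For every $a\in\Sigma(p)$, it has an edge to $(p\cdot a,p'\cdot a)$ of weight $W(p,a)-W(p',a)$. Let $E$ be an ergodic SCC of this graph.

A cycle at $(p,p')$ labeled $y$ gives safe runs from $p$ and $p'$ on $y^\omega$. Their values are equal by (N4), so the cycle has weight zero. By Lemma 2.2, there is a potential $\varphi$ such that every edge of $E$ satisfies
$$W(p,a)-W(p',a)=\varphi(p,p')-\varphi(p\cdot a,p'\cdot a).$$

Average this equation over $a\in\Sigma(p)=\Sigma(p')$. The left side becomes $\lambda_T-\lambda_T=0$. Thus the potential of each vertex is the average of the potentials of its successors. All successors of a vertex of maximal potential therefore have maximal potential, and so $\varphi$ is constant on $E$.

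It follows that all edges of $E$ have weight zero. Hence every $(p,p')\in E$ satisfies $p\approx p'$, and so $p=p'$. ∎

A word $z\in L(t)$ is a *reset word* for a state $t$ if $p\cdot z=t\cdot z$ for every state $p\sim t$ with $z\in L(p)$. An extension of a reset word within $L(t)$ is again a reset word. These words play the role that central sequences play in [LW25, CLW26].

**Lemma 3.2.** *For every state $t$ of $\mathcal B$, every word in $L(t)$ is a prefix of a reset word for $t$.*

*Proof.* If $x\in L(t)$ and $z$ is a reset word for $t\cdot x$, then $xz$ is a reset word for $t$. So it suffices to show that every state has a reset word.

For $z\in L(t)$, let $P(z)=\{p\cdot z: p\sim t,\ z\in L(p)\}$. Choose $z$ that minimizes $|P(z)|$. Extending a word cannot increase this number, so every extension of $z$ within $L(t)$ is also a minimizer.

Let $T$ be the safe component of $t$. Among the states of $T$ that are equivalent to $t$, choose $t^*$ for which $L(t^*)$ is maximal under inclusion. Extend $z$ so that $t\cdot z=t^*$.

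Consider $p\in P(z)$. We have $p\sim t^*$. A word $y\in L(t^*)\setminus L(p)$ would give $|P(zy)|<|P(z)|$, so $t^*\precsim p$. By centralization $p\in T$, and by the choice of $t^*$ we get $p\equiv t^*$. Lemma 3.1 now gives a word $y$ with $p\cdot y=t^*\cdot y$. If $p\ne t^*$, then again $|P(zy)|<|P(z)|$. Hence $P(z)=\{t^*\}$. ∎

Now fix an arbitrary HD-LCA $\mathcal N$ equivalent to $\mathcal B$. We do not assume that $\mathcal N$ is nice. A *copy* in $\mathcal N$ of a safe component $T$ of $\mathcal B$ is a nonempty set $Z\subseteq Q_{\mathcal N}\times T$, together with a potential $\varphi:Z\to\mathbb Q$ and a choice of transitions, that satisfies the following.

1. Every $(s,t)\in Z$ has $s\sim t$.
2. For every $(s,t)\in Z$ and $a\in\Sigma(t)$, a safe transition $\langle s,a,s'\rangle$ of $\mathcal N$ is chosen such that $(s',t\cdot a)\in Z$ and
$$\gamma_{\mathcal N}(s,a,s')=W(t,a)+\varphi(s,t)-\varphi(s',t\cdot a).\tag{1}$$
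3. The graph that the chosen transitions induce on $Z$ is strongly connected.

Since $T$ is strongly connected, each of its states occurs in some pair of $Z$.

**Lemma 3.3.** *Every safe component $T$ of $\mathcal B$ has a copy in $\mathcal N$.*

*Proof.* Let $g$ be a strategy of $\mathcal N$, and let $V=\{(s,t)\in Q_{\mathcal N}\times T:s\sim t\}$. By (N1), there are $t_0\in T$ and $u\in\Sigma^*$ with $\mathcal B^{t_0}=f/u$. By Proposition 2.1 and (N2),
$$(g(ux),\,t_0\cdot x)\in V\qquad\text{for all }x\in L(t_0).\tag{2}$$

Draw an $a$-edge from $(s,t)\in V$ to $(s',t\cdot a)\in V$ whenever $a\in\Sigma(t)$ and $\langle s,a,s'\rangle$ is a safe transition of $\mathcal N$. Give it the weight $\gamma_{\mathcal N}(s,a,s')-W(t,a)$.

A cycle of positive weight at $(s,t)$, labeled $y$, would give
$$\mathcal N^s(y^\omega)>W(t,y)/|y|=\mathcal B^t(y^\omega),$$
contrary to $s\sim t$. So Lemma 2.2 provides a potential $\varphi$. Call an edge *tight* if its slack is zero, and let $\varepsilon>0$ be a lower bound on the nonzero slacks.

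Let $V_0=V$. Let $V_{i+1}$ consist of the pairs $(s,t)\in V_i$ that have a tight $a$-edge into $V_i$ for every $a\in\Sigma(t)$. The sequence is constant from index $k=|V|$ on. We claim that $V_k\ne\emptyset$.

Suppose otherwise. Then each $v=(s,t)\in V$ has a *rank* $i<k$, defined by $v\in V_i\setminus V_{i+1}$. It also has a letter $a_v\in\Sigma(t)$ such that all tight $a_v$-edges from $v$ lead to lower ranks. Build an infinite word $w$ as follows: after a prefix $x$, append $a_v$, where $v$ is the pair in (2).

The word $w$ has a safe run from $t_0$, whose value is $f(uw)$ by (N4). This value is finite, so the run of $g$ on $uw$ is eventually safe. From that point on, the pairs in (2) follow edges of our graph. Each tight step lowers the rank, so among any $k$ consecutive steps one has slack at least $\varepsilon$.

The partial sums $S_j$ of the run of $g$ along $w$, and $S'_j$ of the safe run from $t_0$, therefore satisfy
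$$S_j\le S'_j-\varepsilon j/k+O(1).$$
So the run of $g$ has value at most $f(uw)-\varepsilon/k$, a contradiction.

Finally, for every $(s,t)\in V_k$ and $a\in\Sigma(t)$, choose a tight $a$-edge into $V_k$. An ergodic SCC of the resulting graph is a copy of $T$. ∎

The next lemma is the heart of the lower bound. If a state of $\mathcal N$ played two roles, then $\mathcal N$ could switch between them at will, and the switching must never improve on $f$.

**Lemma 3.4.** *Let $Z$ and $Z'$ be copies, possibly equal, of safe components of $\mathcal B$. If $(s,t)\in Z$ and $(s,t')\in Z'$, then $t=t'$.*

*Proof.* We have $t\sim s\sim t'$. If the component of $t$ is trivial, then $t\precsim t'$, and centralization gives $t=t'$. The same holds for $t'$, so assume that both components are nontrivial.

Let $X$ be the set of nonempty reset words for $t$ that label a cycle of $Z$ at $(s,t)$. Define $Y$ in the same way for $t'$ and $Z'$. By Lemma 3.2 and strong connectivity, every word in $L(t)$ is a prefix of a word in $X$, and every word in $L(t')$ is a prefix of a word in $Y$.

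Consider $x\in X$ and $y\in Y$. By (1), $\mathcal N$ has safe cycles at $s$ labeled $x$ and $y$, with weights $W(t,x)$ and $W(t',y)$. Hence
$$\mathcal N^s((xy)^\omega)\ \ge\ \frac{W(t,x)+W(t',y)}{|xy|}.\tag{3}$$

In particular, $\mathcal B$ has an eventually safe run from $t$ on $(xy)^\omega$. Since $t\cdot x=t$, $t'\cdot y=t'$, and $t\sim t'$, property (N2) shows that this run is in a state equivalent to $t$ after each block $x$ or $y$. Once the run is safe, a block $x$ takes it to $t$ and a block $y$ takes it to $t'$, because they are reset words.

Thus $y\in L(t)$ and $x\in L(t')$, with $t\cdot y=t'$ and $t'\cdot x=t$. As $x$ and $y$ were arbitrary, $L(t)=L(t')$. So $t\equiv t'$, and the two states lie in one safe component.

Applying (N4) at $t'$, the left side of (3) equals $(W(t',x)+W(t,y))/|xy|$. For $z\in L(t)$, let $D(z)=W(t,z)-W(t',z)$. Then (3) becomes
$$D(x)\le D(y)\qquad\text{for all }x\in X,\ y\in Y.\tag{4}$$

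Call $z\in L(t)$ *merging* if $t\cdot z=t'\cdot z$. The words in $X$ are merging, so every word in $L(t)$ has a merging extension. Extending a merging word does not change $D$. Given two merging words, we may extend either one into $X$ and the other into $Y$. By (4), $D$ therefore has a single value $c$ on all merging words.

Next, $D(z)$ depends only on the pair $(t\cdot z,t'\cdot z)$. Indeed, if $z_1$ and $z_2$ lead to the same pair and $z_1z'$ is merging, then so is $z_2z'$, and
$$D(z_1)-D(z_2)=D(z_1z')-D(z_2z')=0.$$
So $D$ attains a maximum and a minimum on $L(t)$.

By balance, $D(z)$ is the average of $D(za)$ over $a\in\Sigma(t\cdot z)$. Hence all extensions of a maximizing word are maximizing. One of them is merging, so the maximum is $c$. Likewise the minimum is $c$. Since $D$ is zero on the empty word, it is zero everywhere. Thus $t\approx t'$, and so $t=t'$. ∎

**Theorem 3.5.** *Every standard automaton is minimal among the HD-LCAs equivalent to it.*

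*Proof.* Take a copy in $\mathcal N$ of each safe component of $\mathcal B$. For each state $t$ of $\mathcal B$, choose a state $s_t$ of $\mathcal N$ that is paired with $t$. By Lemma 3.4, the map $t\mapsto s_t$ is injective. ∎

### 3.2 Balancing

For a function $h$ on a safe component $T$, *shifting by $h$* replaces each weight $W(q,a)$ in $T$ by $W(q,a)+h(q\cdot a)-h(q)$. The added terms telescope, and a run with a finite value eventually stays in one safe component. So shifting preserves the value of every run, and preserves niceness.

**Proposition 3.6.** *Each nontrivial safe component of a nice automaton has exactly one balanced weighting that can be obtained by shifting. It can be computed in polynomial time.*

*Proof.* Adding a constant to $h$ does not affect the shift, so we may fix $h(q^*)=0$ for some $q^*\in T$. Balance then amounts to the $|T|$ linear equations
$$\frac1{|\Sigma(q)|}\sum_{a\in\Sigma(q)}\bigl(W(q,a)+h(q\cdot a)\bigr)-h(q)=\lambda\qquad(q\in T).$$
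There are $|T|$ unknowns, namely $\lambda$ and the other values of $h$.

Consider the homogeneous system, in which all $W(q,a)$ are zero. The equation at a maximum of $h$ gives $\lambda\le0$, and the equation at a minimum gives $\lambda\ge0$. So $\lambda=0$. The maximum of $h$ then propagates to successors, so $h$ is constant and hence zero.

The system is therefore nonsingular, and Gaussian elimination finds its unique rational solution in polynomial time. ∎

### 3.3 Centralization and merging

Let $\mathcal A$ be a nice and balanced DLCA. We first discard dominated safe components, following [AK22].

For safe components $S$ and $S'$, write $S\le S'$ if $q\precsim q'$ for some $q\in S$ and $q'\in S'$. Following safe runs from $q$ and $q'$ shows that then *every* $p\in S$ has some $p'\in S'$ with $p\precsim p'$. Hence $\le$ is a preorder.

Choose one component from each maximal equivalence class of $\le$, and let the *frontier* $F$ be the union of the chosen components. It has two properties.

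- Every state $q$ has a state $\hat q\in F$ with $q\precsim\hat q$.
- If $q\precsim s$ and both states are in $F$, then they lie in the same safe component.

We define an automaton $\mathcal B$ whose states are the $\approx$-classes $[q]$ of $F$, and whose initial state is $[\hat q_0]$. Its transitions from $[q]$ on a letter $a$ are as follows.

- If $a\in\Sigma(q)$, there is one safe transition, to $[q\cdot a]$, of weight $W(q,a)$.
- Otherwise, there is a transition in $\alpha$, of weight $0$, to every $[s]$ with $s\sim\delta(q,a)$.

Neither clause depends on the representative $q$. The first property of the frontier guarantees that the second clause provides at least one transition.

**Proposition 3.7.** *For every $q\in F$, the automaton $\mathcal B$ started in $[q]$ is HD and has the function $\mathcal A^q$. Moreover, $\mathcal B$ is standard and equivalent to $\mathcal A$.*

*Proof.* Every transition $\langle[p],a,[s]\rangle$ of $\mathcal B$ satisfies $\mathcal A^s=\mathcal A^p/a$. The safe runs from $[p]$ read the same words, with the same weights, as those from $p$. It follows that every run from $[q]$ on a word $w$ has value $-\infty$ or $\mathcal A^q(w)$.

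Consider the following strategy from $[q]$. It takes a safe transition whenever one exists. Otherwise it moves to $[\hat p]$, where $p=\delta(q,u)$ and $u$ is the input so far, including the current letter. This move is available, since the state of the strategy always consists of states equivalent to the current state of $\mathcal A$.

If $\mathcal A^q(w)$ is finite, then the run of $\mathcal A$ is safe from some position on. Suppose that the strategy takes a transition of $\alpha$ after this position, and reaches $[\hat p]$. All prefixes of the remaining input belong to $L(p)\subseteq L(\hat p)$, so the strategy never uses $\alpha$ again. Its run therefore has a finite value, which must be $\mathcal A^q(w)$. This proves the first claim. Equivalence follows from $\hat q_0\sim q_0$.

Properties (N1), (N2), and (N4) now carry over from $\mathcal A$. Each $\approx$-class of $F$ lies within one safe component, so the safe components of $\mathcal B$ are the images of the chosen components, and (N3) holds.

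The map $q\mapsto[q]$ preserves the function of $q$, the set $L(q)$, and the weights $W(q,\cdot)$. Thus $\mathcal B$ is balanced because $\mathcal A$ is, centralized by the second property of the frontier, and reduced by construction. ∎

Propositions 2.3, 3.6, and 3.7, together with Theorem 3.5, give the following.

**Theorem 3.8.** *Given a DLCA, an equivalent standard automaton can be computed in polynomial time. It is minimal among all equivalent HD-LCAs.*

### 3.4 Back to deterministic automata

Suppose that the input is a DLA. After Proposition 2.3, its safe transitions are exactly those that lie on cycles. We show that the nondeterminism and the co-Büchi condition of $\mathcal B$ can both be dropped.

The *residual graph* has the functions $\mathcal A^q$ as vertices, and an edge from $r$ to $r/a$ for each letter $a$. Let $K(r)$ be the set of words $x$ such that $r/x$ lies in the SCC of $r$. Every finite safe run can be completed to a cycle, so $L(q)\subseteq K(\mathcal A^q)$ for all states $q$.

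**Lemma 3.9.** *If the input is a DLA, then $L(q)=K(\mathcal A^q)$ for every $q\in F$.*

*Proof.* Let $C$ be the SCC of $\mathcal A^q$ in the residual graph. Restrict $\mathcal A$ to the states whose functions are in $C$, and take an ergodic SCC $E$ of the restriction.

Words that keep the residual in $C$ keep a state of $E$ inside $E$, along transitions that lie on cycles. Hence $E$ contains a state $e\sim q$, and $L(e)=K(\mathcal A^q)$. In particular, $q\precsim e$.

The safe component $S$ of $q$ is maximal for $\le$, so $e\precsim s$ for some $s\in S$. Then $L(s)=K(\mathcal A^s)$. This equality is preserved along safe transitions, so it holds throughout $S$. ∎

**Theorem 3.10.** *Given a DLA, an equivalent DLA with the fewest states can be computed in polynomial time. No equivalent HD automaton is smaller, even if it uses a co-Büchi condition.*

*Proof.* By Lemma 3.9, every transition of $\mathcal B$ in $\alpha$ leaves an SCC of the residual graph. So every run takes finitely many of them. By (N2) and (N4), every run of $\mathcal B$ from its initial state on a word $w$ then has the value that the input assigns to $w$.

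Keep one transition for each state and letter, and set $\alpha=\emptyset$. The result is an equivalent DLA with $|\mathcal B|$ states, and Theorem 3.5 gives minimality. ∎

## 4 Canonicity

### 4.1 Isomorphism of components

The copies of Section 3.1 also describe the other minimal automata.

**Theorem 4.1.** *Let $\mathcal B$ be standard, and let $\mathcal N$ be an equivalent minimal HD-LCA. There are a bijection $\kappa:Q_{\mathcal B}\to Q_{\mathcal N}$ with $t\sim\kappa(t)$, and a function $h:Q_{\mathcal B}\to\mathbb Q$, such that for every safe transition $\langle t,a,t'\rangle$ of $\mathcal B$, the triple $\langle\kappa(t),a,\kappa(t')\rangle$ is a safe transition of $\mathcal N$ of weight $W(t,a)+h(t)-h(t')$.*

*In particular, equivalent minimal DLAs have isomorphic SCCs, with the same weights up to shifting.*

*Proof.* Take a copy of each safe component. The sets of states of $\mathcal N$ that are paired with the different states of $\mathcal B$ are nonempty, and are disjoint by Lemma 3.4. Since $|\mathcal N|=|\mathcal B|$, they are singletons. This defines $\kappa$, and (1) gives the first claim with $h(t)=\varphi(\kappa(t),t)$.

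If $\mathcal N$ is a DLA, take for $\mathcal B$ the automaton constructed from any DLA for the same function. By Lemma 3.9, every transition of $\mathcal N$ that is not the image of a safe transition leaves an SCC of the residual graph. The SCCs of $\mathcal N$ are thus exactly the images of the safe components of $\mathcal B$. ∎

**Corollary 4.2.** *Between two equivalent standard automata there is a bijection that preserves the functions of the states, the safe transitions in both directions, and their weights.*

*Proof.* Both automata are minimal. Theorem 4.1, applied in both directions, shows that they have equally many safe transitions. So $\kappa$ induces a bijection between these transitions. Corresponding components are balanced and differ by a shift, so their weights coincide by Proposition 3.6. ∎

### 4.2 Obtaining a canonical automaton

It remains to choose the initial state and, in the deterministic case, the targets of the transitions between components.

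**Theorem 4.3.** *Every DLA can be turned in polynomial time into an equivalent minimal DLA, and every DLCA into an equivalent minimal HD-LCA, so that in each case two inputs are equivalent iff their outputs are isomorphic, including the weights and the initial states.*

*Proof.* Let $\mathcal B$ be the automaton of Section 3.3. Set $W(t,z)=-\infty$ for $z\notin L(t)$, and order the finite words by length and then lexicographically.

Since $\mathcal B$ is reduced, distinct states $t\sim t'$ have a least word $z$ with $W(t,z)\ne W(t',z)$. Declare $t<t'$ if $W(t,z)<W(t',z)$. This is a lexicographic order on the functions $W(t,\cdot)$, so it orders each $\sim$-class linearly. It can be computed by breadth-first search on pairs of states, and the bijection of Corollary 4.2 preserves it.

Make the least state equivalent to the input initial. By Proposition 3.7, this preserves the function and history-determinism. The transitions in $\alpha$ are determined by the safe letters and the functions of the states, so the bijection is now an isomorphism. For a DLA, resolve each choice in the proof of Theorem 3.10 in favor of the least target.

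Thus equivalent inputs give isomorphic outputs. The converse is immediate. ∎

In particular, the canonical DLA induces a right congruence on words that depends only on the function, and whose index is the minimal number of states.

### 4.3 Integer weights and weights on states

Balancing may introduce fractions, and in general they cannot be avoided without adding states. For a safe component $T$ of a standard automaton, let $m_T$ be the least positive integer whose product with the weight of every safe cycle in $T$ is an integer.

**Theorem 4.4.** *Let $\mathcal A$ be a DLCA with integer weights, and let $\mathcal B$ be the standard automaton constructed from it. The least size of an equivalent HD-LCA with integer weights is $\sum_T m_T|T|$, where $T$ ranges over the safe components of $\mathcal B$. An automaton of this size can be computed in polynomial time, and it can be taken to be a DLA if $\mathcal A$ is one.*

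*Proof.* For the lower bound, let $\mathcal N$ be an equivalent HD-LCA with integer weights. Let $Z$ be a copy of $T$ in $\mathcal N$, and let $(s,t)\in Z$.

Modulo $1$, the weights of the safe cycles at $t$, together with $0$, form a submonoid of the finite group $\frac1{m_T}\mathbb Z/\mathbb Z$, and hence a subgroup. The weight of any safe cycle in $T$ is a difference of weights of two cycles at $t$. By the minimality of $m_T$, the subgroup is therefore the whole group.

If $t\cdot x=t$, then following $x$ in $Z$ leads from $(s,t)$ to a pair $(s',t)$, and (1) gives
$$\varphi(s',t)\equiv\varphi(s,t)+W(t,x)\pmod 1.$$
So $t$ is paired with at least $m_T$ states. Lemma 3.4 yields $|\mathcal N|\ge\sum_Tm_T|T|$. In particular, this sum is at most $|\mathcal A|$.

For the upper bound, fix $t_0\in T$ and shortest words $x_t$ with $t_0\cdot x_t=t$. Shift the weights to
$$W'(t,a)=W(t_0,x_t)+W(t,a)-W(t_0,x_{t\cdot a}).$$
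Cycle weights are unchanged, and each $W'(t,a)$ is a difference of two cycle weights. Hence $m_T$ is the least common denominator of the weights $W'(t,a)$.

Replace $t$ by the states $(t,r)$, for $r\in\{0,1/m_T,\dots,(m_T-1)/m_T\}$. On $a\in\Sigma(t)$, the state $(t,r)$ pays $\lfloor r+W'(t,a)\rfloor$ and moves to $t\cdot a$, storing the fractional part. The other transitions keep their weight $0$ and reset $r$ to $0$. Initially $r=0$.

Every run of $\mathcal B$ lifts, letter by letter, to a unique run of the new automaton, and the two runs have the same value. If $\mathcal A$ is a DLA, we also prune as in Theorem 3.10. ∎

A DLA is *state-weighted* if all transitions that leave a state have the same weight, which we call the weight of the state.

**Theorem 4.5.** *Given a state-weighted DLA $\mathcal A$ and a number $k$, it is NP-complete to decide whether $\mathcal A$ has an equivalent state-weighted DLA with at most $k$ states.*

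*Proof.* For membership in NP, assume that $k\le|\mathcal A|$ and guess the transitions of the new automaton. By Lemma 2.2 and the proof of Proposition 2.3, equivalence holds iff, within each reachable SCC of the product, the weight differences are given by a potential. This is a linear system in the unknown weights and potentials.

For hardness we reduce from unweighted MAX-CUT, which is NP-complete [GJS76]. We are given a graph $(V,E)$ with $n$ vertices, none of them isolated, and ask for a cut with at least $\ell$ edges. Let $M=2n+4$, and let $P$ be the set of triples $(u,v,i)$ with $\{u,v\}\in E$ and $1\le i\le M$. Each edge occurs in both orientations.

*An auxiliary automaton.* Define a DLA $\mathcal G$ with alphabet $V\cup P$, states $V\cup P\cup\{o\}$, and initial state $o$. A letter $v\in V$ leads from every state to $v$, with weight $0$. A letter $p=(u,v,i)$ leads

- from $u$ to $p$, with weight $1$;
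- from $v$ to $p$, with weight $0$;
- from $p$ to $o$, with weight $2$;
- from every other state to $o$, with weight $0$.

The automaton is strongly connected, so it is nice and centralized. Its state is determined by the last two letters, so all its states are equivalent. Below, $W$ refers to the weights just listed.

We claim that $\mathcal G$ is reduced after balancing. If $t\approx t'$ after a shift, then $W(t,z)-W(t',z)$ has the same value for all $z$ with $t\cdot z=t'\cdot z$. Taking $z\in V$ shows that this value is $0$.

If $t\ne t'$, however, some letter $p\in P$ has different weights at $t$ and $t'$. When one of the states is in $P$, take its own letter. Otherwise one of them is a vertex $u$, and any letter $(u,v,1)$ will do. The letter $p$ followed by a vertex letter then gives a nonzero difference. So the balanced version of $\mathcal G$ is standard.

*The cost of placing weights on states.* For an assignment $\xi$ of rationals to the states of $\mathcal G$, let
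$$R(\xi)=\{(t\cdot a,\ W(t,a)-\xi_t): t\text{ a state},\ a\text{ a letter}\}.$$
We claim that the least size of an equivalent state-weighted DLA is $\min_\xi|R(\xi)|$.

Given $\xi$, take $R(\xi)$ as the set of states, with any initial state. Give $(t,r)$ the weight $\xi_t+r$ and the $a$-successor $(t\cdot a,r')$, where $r'=W(t,a)-\xi_t$. The weight equals $W(t,a)+r-r'$, so this automaton is equivalent to $\mathcal G$.

Conversely, let $\mathcal N$ be an equivalent state-weighted DLA, with weights $c(s)$. Take a copy $Z$ in $\mathcal N$ of the balanced version of $\mathcal G$. After absorbing the shift into $\varphi$, equation (1) holds for $W$. For each $t$, choose $(s_t,t)\in Z$ and set $\xi_t=c(s_t)-\varphi(s_t,t)$. By (1), the $a$-successor of $(s_t,t)$ has potential $W(t,a)-\xi_t$. Hence $|R(\xi)|\le|Z|$, and $|Z|\le|\mathcal N|$ by Lemma 3.4.

*Counting.* A state $p=(u,v,i)$ occurs in one pair of $R(\xi)$ if $\xi_u-\xi_v=1$, and in two pairs otherwise. Let $e(\xi)$ be the number of edges $\{u,v\}$ with $|\xi_u-\xi_v|=1$. The states in $P$ then contribute $4M|E|-Me(\xi)$ pairs. The edges counted by $e(\xi)$ all cross the cut defined by the parity of $\lfloor\xi_v\rfloor$.

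Set $k=4M|E|-M\ell+2n+3$. If $|R(\xi)|\le k$, then $e(\xi)\ge\ell$, since $M>2n+3$. So the required cut exists.

Conversely, given such a cut, let $\xi$ be $1$ on one of its sides and $0$ on all other states. Then $e(\xi)\ge\ell$, each vertex contributes at most two pairs, and $o$ contributes at most three. Thus $|R(\xi)|\le k$.

The reduction outputs $k$ and the state-weighted DLA obtained from $\xi=0$. ∎

## 5 An Example

Let $\Sigma=\{a,b\}$ and $k\ge2$. Consider the DLA whose states $(\sigma_1\cdots\sigma_k,i)$ store the last $k$ letters and the parity $i\in\{0,1\}$ of the position. All transitions from such a state have weight $[\sigma_1\sigma_2=ab]+i$, where brackets denote a truth value in $\{0,1\}$. The automaton has $2^{k+1}$ states. It computes the frequency of $ab$ plus $1/2$, paying for each occurrence with a delay.

All states are equivalent, and they form a single safe component. They cannot all be merged: $a^\omega$ and $b^\omega$ have value $1/2$, whereas $(ab)^\omega$ has value $1$.

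The balancing equations are solved, up to an additive constant, by
$$h(\sigma_1\cdots\sigma_k,i)=\#_{ab}(\sigma_1\cdots\sigma_k)+\tfrac12[\sigma_k=a]+\tfrac i2,$$
where $\#_{ab}$ counts occurrences of $ab$. The first term settles the delayed payments, the second anticipates a possible next occurrence, and the third evens out the alternation.

After the shift, a letter $\sigma$ has weight $1/2$ if $\sigma=\sigma_k$, and weight $1$ otherwise. The mean weight at every state is $3/4$. Two states are now related by $\approx$ iff they have the same last letter, and merging gives the following minimal DLA.

| state | on $a$ | on $b$ |
|---|---|---|
| $t_a$ | to $t_a$, weight $1/2$ | to $t_b$, weight $1$ |
| $t_b$ | to $t_a$, weight $1$ | to $t_b$, weight $1/2$ |

Here $m_T=2$. By Theorem 4.4, exactly four states are needed if the weights must be integers.

## 6 Discussion

Deterministic limit-average automata share with deterministic Büchi automata the need for several states with the same residual. Nevertheless, they can be minimized in polynomial time and have a canonical form. The reason is that equality of averages imposes linear equations on the weights of cycles, and balancing removes the freedom that these equations leave.

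The result also has a reading on finite words. By the proof of Proposition 2.3, two DLAs are equivalent iff their sums on finite words differ by a bounded amount. Theorem 3.10 therefore minimizes total deterministic sum automata up to a bounded additive error.

Our algorithm takes a deterministic automaton as input, although its output is compared with all HD automata. We have not treated arbitrary HD inputs. The lower bound also concerns history-determinism in the exact sense, and not the weaker notion in which the strategy may depend on a threshold [BL21]. Finally, Theorem 4.4 restricts the weights to integers but does not bound them. We do not know the complexity of minimization when the weights must come from a fixed set, such as $\{0,1\}$.

## 7 Glossary

**Relations between states**

- $q\sim s$: the states have the same function.
- $q\precsim s$: $q\sim s$, and every word that is safe from $q$ is safe from $s$.
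- $q\equiv s$: $q\sim s$, and the same words are safe from both.
- $q\approx s$: $q\equiv s$, and every safe word has the same weight from both.

**Properties of automata**

- *Nice:* HD and satisfying (N1)–(N4).
- *Centralized:* states related by $\precsim$ share a safe component.
- *Balanced:* the mean weight of the outgoing safe transitions is constant on each nontrivial safe component.
- *Reduced:* no two distinct states are related by $\approx$.
- *Standard:* nice, centralized, balanced, and reduced.
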